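\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{problem}[lem]{Problem}
\numberwithin{equation}{section}
\newcommand{\od}{\vec{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title{On the oriented diameter of complete tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract.}\quad The oriented diameter of a graph is the least diameter of its orientations. For a complete multipartite graph with at least three parts it equals $2$ or $3$, and it is a long-standing problem to decide which. We solve this problem for all but finitely many complete tripartite graphs $K(p,q,r)$ with $8\leq p\leq q\leq r$. The oriented diameter is $2$ if and only if $r\leq R(p,q)$, where $R(p,q)$ is given by an explicit formula and satisfies
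$$R(p,q)\sim\bigl(1-2^{1-\fl{p/2}}\bigr)\bigl(1-2^{1-\ce{p/2}}\bigr)\binom{p+q}{\fl{(p+q)/2}}\qquad(q\to\infty).$$
The result follows from a Sperner-type theorem for bipartite tournaments, in which the extremal tournaments are blow-ups of the directed $4$-cycle.
\vskip 0.3cm
\noindent{\bf Keywords:} oriented diameter; complete tripartite graph; antichain; bipartite tournament}

\section{Introduction}

We denote by $K(p_1,\ldots,p_n)$ the complete multipartite graph with parts of sizes $p_1,\ldots,p_n$. The {\it oriented diameter} (or {\it orientation number}) $\od(G)$ of a graph $G$ is the least diameter of an orientation of $G$. In a digraph, $N^+(v)$ and $N^-(v)$ are the sets of out-neighbours and in-neighbours of $v$. Two sets are {\it comparable} if one contains the other, and an {\it antichain} is a family with no two distinct comparable members.

Chv\'atal and Thomassen \cite{CT} showed that it is NP-hard to decide whether $\od(G)=2$. For complete bipartite graphs the oriented diameter is known, and the answer comes from Sperner's theorem \cite{Sp}.

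\begin{thm}\label{bip} (\v{S}olt\'es \cite{So}, Gutin \cite{G1}). Let $2\leq p\leq q$. Then $\od(K(p,q))=3$ if $q\leq\binom{p}{\fl{p/2}}$, and $\od(K(p,q))=4$ otherwise.
\end{thm}

With more parts there are again two possible values.

\begin{thm}\label{multi} (Plesn\'ik \cite{P}, Gutin \cite{G2}, Koh and Tan \cite{KT1}). If $n\geq 3$, then $\od(K(p_1,\ldots,p_n))\in\{2,3\}$.
\end{thm}

The problem of deciding between these values is open already for $n=3$; see the survey of Koh and Tay \cite{KTay}. Let $p\leq q\leq r$. Sperner's theorem gives the necessary condition $r\leq\binom{p+q}{\fl{(p+q)/2}}$ for $\od(K(p,q,r))=2$. Sufficient conditions and special cases were obtained by Koh and Tan \cite{KT1,KT2} and by Rajasekaran and Sampathkumar \cite{RS}. Wong and Tay \cite{WT} found the threshold for $p=2$ and gave sufficient conditions for $p=q$. Liu, Rao and Zhou \cite{LRZ} treated $p=3$. To our knowledge, the threshold on $r$ was not known for any larger value of $p$ with $q$ large.

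In this paper we determine it for every $p\geq 8$. For positive integers $n_1,\ldots,n_k$, let $\Phi(n_1,\ldots,n_k)$ be the coefficient of $x^{\fl{(n_1+\cdots+n_k)/2}}$ in
$$\prod_{i=1}^k\bigl((1+x)^{n_i}-1-x^{n_i}\bigr).$$
With indices taken modulo $4$, define
\begin{equation}\label{R}
R(p,q)=\max\Bigl\{\Phi(n_1,n_2,n_3,n_4)+\sum_{i=1}^4\Phi(n_i,n_{i+1})+2\Bigr\},
\end{equation}
where the maximum is over positive integers with $n_1+n_3=p$ and $n_2+n_4=q$.

\begin{thm}\label{main} There is an absolute constant $q_0$ such that, for $8\leq p\leq q\leq r$ and $q\geq q_0$,
$$\od(K(p,q,r))=\begin{cases}2,&\mbox{if } r\leq R(p,q);\\ 3,&\mbox{if } r>R(p,q).\end{cases}$$
Consequently, this formula holds for all but finitely many triples with $8\leq p\leq q\leq r$.
\end{thm}

We derive Theorem \ref{main} from a result on antichains. Let $T$ be a {\it bipartite tournament}, that is, an orientation of a complete bipartite graph. Call a set $S$ of vertices {\it good} if every vertex outside $S$ has an in-neighbour in $S$ and every vertex in $S$ has an out-neighbour outside $S$. Let $w(T)$ be the largest size of an antichain of good sets. We call $T$ a {\it blow-up} if its vertex set splits into four non-empty sets $V_1,V_2,V_3,V_4$ such that the arcs are exactly those from $V_i$ to $V_{i+1}$, $i\in\mathbb{Z}_4$. The sufficient conditions of Wong and Tay \cite{WT} come from block orientations of this kind. The main work here is to show that no other tournament does as well.

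\begin{thm}\label{anti} There is an absolute constant $q_1$ such that the following holds for $8\leq p\leq q$ and $q\geq q_1$. Every orientation $T$ of $K(p,q)$ satisfies $w(T)\leq R(p,q)$. The bound is attained, and it is attained only by blow-ups.
\end{thm}

The proof also gives the size of the threshold.

\begin{cor}\label{asym} As $q\to\infty$, uniformly for $8\leq p\leq q$,
$$R(p,q)=\Bigl(\bigl(1-2^{1-\fl{p/2}}\bigr)\bigl(1-2^{1-\ce{p/2}}\bigr)+o(1)\Bigr)\binom{p+q}{\fl{(p+q)/2}}.$$
\end{cor}

\section{Proof of Theorem \ref{anti} and Corollary \ref{asym}}

{\bf Proof of Theorem \ref{anti}}

Let $X$ and $Y$ be the parts of $T$, with $|X|=p\leq q=|Y|$. Put
$$V=X\cup Y,\quad N=p+q,\quad m=\fl{N/2},\quad M=\binom{N}{m},\quad a=\fl{p/2},\quad b=\ce{p/2}.$$
{\it Level} $\ell$ is the family of all $\ell$-subsets of $V$. Asymptotic notation refers to $q\to\infty$.

We begin with the blow-ups. A ranked poset is {\it normal} if, for any two consecutive ranks, the proportion of the upper rank covering a given subset of the lower rank is at least the proportion of that subset. In a normal poset a largest rank is a largest antichain. We use the theorem of Harper \cite{Ha} and of Hsieh and Kleitman \cite{HK}: a product of normal posets with log-concave rank numbers is normal and has log-concave rank numbers.

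\begin{lem}\label{blow} Let $T$ be a blow-up with $|V_i|=n_i$. Then
$$w(T)=\Phi(n_1,n_2,n_3,n_4)+\sum_{i=1}^4\Phi(n_i,n_{i+1})+2.$$
Some largest antichain of good sets contains every $m$-set $S$ with $\emptyset\neq S\cap V_i\neq V_i$ for all $i$.
\end{lem}
\begin{proof} A set $S$ is good if and only if, for every $i$,
$$S\cap V_i=\emptyset\iff V_{i+1}\subseteq S.$$
For good $S$, let $I(S)=\{i:S\cap V_i=\emptyset\}$. This set has no two consecutive indices, so it is empty, a singleton, $\{1,3\}$ or $\{2,4\}$. If $i\in I(S)\setminus I(S')$, then $S'\setminus S$ meets $V_i$ and $S\setminus S'$ meets $V_{i+1}$. Hence good sets with different values of $I$ are incomparable.

The good sets with a given value of $I$ form a product of four, two or zero posets, respectively. Each factor consists of the non-empty proper subsets of one $V_i$. Its rank numbers are symmetric and log-concave, and it is normal because consecutive ranks span a biregular bipartite graph. (If $n_i=1$, the factor is empty and the corresponding value of $\Phi$ is $0$.) So the middle rank of each product is a largest antichain in it. Adding over the seven values of $I$ proves the lemma.
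\end{proof}

Thus $R(p,q)$ is the maximum of $w(T)$ over blow-ups. It remains to prove that $w(T)<R(p,q)$ for all other $T$.

For $A\subseteq V$, we call $\{S:A\subseteq S\}$ an {\it upper cone} and $\{S:A\cap S=\emptyset\}$ a {\it lower cone}, each with {\it base} $A$. The {\it cones of a vertex} $v$ are the upper cone $\mathscr{U}_v$ with base $\{v\}\cup N^+(v)$ and the lower cone $\mathscr{D}_v$ with base $\{v\}\cup N^-(v)$. A set is good if and only if it lies in no cone of a vertex.

Let $\pi$ and $\pi'$ be the uniform probability measures on levels $m$ and $N-m$. Write $u_j$ and $d_j$ for the $\pi$-measures of an upper and a lower cone with a base of size $j$. Their $\pi'$-measures are then $d_j$ and $u_j$. For $j<m$ we have
\begin{equation}\label{ratio}
\frac{u_{j+1}}{u_j}=\frac{m-j}{N-j},\quad \frac{d_{j+1}}{d_j}=\frac{N-m-j}{N-j},\quad
\frac{d_j}{u_j}=\begin{cases}1,&N\mbox{ even};\\ \frac{m+1}{m+1-j},&N\mbox{ odd}.\end{cases}
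\end{equation}
Put
$$\eps=u_a,\quad \sigma_X=u_a+u_b+d_a+d_b,\quad \sigma_Y=u_{\fl{q/2}}+u_{\ce{q/2}}+d_{\fl{q/2}}+d_{\ce{q/2}}.$$
Note that $\eps\leq 2^{-a}$. Splitting both $X$ and $Y$ as evenly as possible in Lemma \ref{blow}, we obtain
\begin{equation}\label{low}
R(p,q)\geq(1-\sigma_X-\sigma_Y)M.
\end{equation}

The next lemma allows us to count on a middle level. Its error term is small compared with $\eps M$, even when $\eps$ is exponentially small.

\begin{lem}\label{cone} Fix $K\geq 1$. Let $\mathscr{B}$ be a union of at most $K$ cones whose bases have sizes between $a-K$ and $a+K$. Then every antichain disjoint from $\mathscr{B}$ has at most
$$\bigl(1-\min\{\pi(\mathscr{B}),\pi'(\mathscr{B})\}+o(\eps)\bigr)M$$
members, uniformly in $p\leq q$.
\end{lem}
\begin{proof} Since $a\leq N/4$, a level $\ell$ with $|\ell-N/2|\leq K+1$ has $\Theta(M)$ members, of which $O(\eps M)$ lie in $\mathscr{B}$.

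Let $\mathscr{A}$ be a family disjoint from $\mathscr{B}$ on a level $\ell\geq(N+1)/2$. Let $\partial\mathscr{A}$ be its shadow on level $\ell-1$ and let $\partial'\mathscr{A}=\partial\mathscr{A}\setminus\mathscr{B}$. Deleting a point from $S\in\mathscr{A}$ never produces a member of one of the given upper cones. For each given lower cone, at most one deletion produces a member of it. So $S$ contains at least $\ell-K$ members of $\partial'\mathscr{A}$, and double counting gives $|\partial'\mathscr{A}|\geq|\mathscr{A}|$ when $\ell-K\geq N-\ell+1$. For the boundedly many remaining values of $\ell$ we claim that
\begin{equation}\label{push}
|\partial'\mathscr{A}|\geq|\mathscr{A}|-o(\eps M),
\end{equation}
where in the case $\ell=(N+1)/2$ we assume $|\mathscr{A}|\leq M/2$.

Suppose first that $p\leq\sqrt N$. If $S'\in\mathscr{B}$ is obtained by deleting a point from $S\in\mathscr{A}$, then this point lies in the base of a lower cone containing $S'$. There are thus $O(p\eps M)$ such pairs $(S,S')$. Hence
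$$(N-\ell+1)|\partial'\mathscr{A}|\geq\ell|\mathscr{A}|-O(p\eps M),$$
which gives (\ref{push}).

Now suppose that $p>\sqrt N$, so that $\eps$ is smaller than any fixed power of $1/N$. Assume for a contradiction that $|\partial'\mathscr{A}|<|\mathscr{A}|$. Let $f$ be the indicator vector of $\mathscr{A}$, and let $E$ be the inclusion matrix with rows on level $\ell-1$ and columns on level $\ell$. The matrix $E^{\top}E-\ell I$ is the adjacency matrix of a Johnson graph. So $E^{\top}E$ has the eigenvalues
$$\mu_i=(\ell-i)(N-\ell+1-i)\leq(\ell-i)^2,\qquad 0\leq i\leq N-\ell,$$
with multiplicities $\binom{N}{i}-\binom{N}{i-1}$, and $\mu_0$ belongs to the constant vectors (see \cite{GM}). By the Cauchy--Schwarz inequality on $\partial'\mathscr{A}$, we have $\|Ef\|^2\geq(\ell-K)^2|\mathscr{A}|$. Let $\Pi$ be the orthogonal projection onto the eigenspaces with $i<2K$. Then
$$\frac{\langle f,\Pi f\rangle}{|\mathscr{A}|}\geq\frac{(\ell-K)^2-(\ell-2K)^2}{\ell^2-(\ell-2K)^2}\geq\frac13$$
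for large $N$. The matrix $\Pi$ is positive semidefinite, has constant diagonal and has rank at most $N^{2K}$. Its entries are therefore at most $N^{2K}/\binom{N}{\ell}$. It follows that
$$\alpha:=|\mathscr{A}|\Big/\binom{N}{\ell}\geq N^{-2K}/3.$$
On the other hand, $\mu_0-\mu_1=N$, and either $\ell\geq N/2+1$ or $\alpha\leq 1/2$. Thus
$$\|Ef\|^2\leq\bigl(\mu_0-(1-\alpha)N\bigr)|\mathscr{A}|\leq(\ell^2-N/2)|\mathscr{A}|.$$
Applying the Cauchy--Schwarz inequality on $\partial\mathscr{A}$, we get
$$|\partial\mathscr{A}|\geq\frac{\ell^2|\mathscr{A}|^2}{\|Ef\|^2}\geq\Bigl(1+\frac1{2N}\Bigr)|\mathscr{A}|.$$
So $|\partial'\mathscr{A}|-|\mathscr{A}|\geq|\mathscr{A}|/(2N)-O(\eps M)>0$, a contradiction. This proves (\ref{push}).

We finish as in Sperner's proof. Replacing the top layer $\mathscr{A}$ of an antichain by $\partial'\mathscr{A}$ gives another antichain disjoint from $\mathscr{B}$. By complementation, the bottom layer can be moved up in the same way. In this way we move the antichain into levels $m$ and $N-m$, losing $o(\eps M)$ members in total. If $N$ is odd, one of the two layers has at most $M/2$ members by Sperner's theorem, and we move it to the other level. The lemma follows.
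\end{proof}

The {\it type} of $y\in Y$ is the set $N^+(y)\subseteq X$. Observe that $T$ is a blow-up exactly when there are just two types and these are non-empty and complementary. Call a family $\mathscr{V}$ of subsets of $X$ {\it spanning} if its union is $X$ and its intersection is empty. Let $c(\mathscr{V})$ be the number of subsets of $X$ comparable with some member of $\mathscr{V}$. Put
$$F(P)=2^{|P|}+2^{p-|P|},\qquad \gamma=2^a+2^b,\qquad C=2\gamma-4.$$
Then $c(\{P\})=F(P)-1$, $F(P)\geq\gamma$ and $2^p-C=(2^a-2)(2^b-2)$.

We need an inequality of Seymour \cite{Se}: if no member of $\mathscr{V}\subseteq 2^X$ is comparable with a member of $\mathscr{W}\subseteq 2^X$, then $|\mathscr{V}|^{1/2}+|\mathscr{W}|^{1/2}\leq 2^{p/2}$.

\begin{lem}\label{span} Let $p\geq 8$ and let $\mathscr{V}$ be spanning. Then $c(\mathscr{V})\geq C$, and the inequality is strict if $|\mathscr{V}|\geq 3$.
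\end{lem}
\begin{proof} If some $P\in\mathscr{V}$ has size outside $[a-1,b+1]$, then $c(\mathscr{V})\geq F(P)-1\geq 2^{b+2}>C$. So assume that all sizes lie in this interval. If $|\mathscr{V}|=2$, then $\mathscr{V}=\{P,X\setminus P\}$ and $c(\mathscr{V})=2F(P)-4\geq C$. If $|\mathscr{V}|\geq 5$, then Seymour's inequality gives
$$c(\mathscr{V})\geq 2\sqrt5\cdot 2^{p/2}-5>3\sqrt2\cdot 2^{p/2}-4\geq C.$$

Now let $|\mathscr{V}|\in\{3,4\}$. For distinct $P,Q\in\mathscr{V}$ put $\delta=|P\triangle Q|$ and $\rho=2^{-\delta/2}$. We claim that at most $\rho(F(P)+F(Q))/2$ sets are comparable with both $P$ and $Q$. Let $h=(|P|+|Q|)/2$ and $G=2^h+2^{p-h}$. By convexity, $32\leq G\leq(F(P)+F(Q))/2$. If $P$ and $Q$ are incomparable, then the number in question is
$$2^{|P\cap Q|}+2^{p-|P\cup Q|}=\rho G,$$
and the claim holds. If they are comparable, then $\delta\leq 3$ and the number is $\rho G+2^\delta-2$. In this case
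$$\frac{\rho(F(P)+F(Q))}{2}-\rho G=\frac{(1-\rho)^2G}{2}\geq 16(1-\rho)^2\geq 2^\delta-2,$$
as one checks for $\delta=1,2,3$. The claim follows.

Every point of $X$ lies in some but not all members of $\mathscr{V}$. If $|\mathscr{V}|=3$, the three distances $\delta$ therefore sum to $2p$. If $|\mathscr{V}|=4$, every point contributes $2$ to this sum for at least three of the four triples. In both cases there are $P_1,P_2,P_3\in\mathscr{V}$ whose pairwise distances have an even sum $2k\geq 3p/2$. Each distance lies between $1$ and $k$. By convexity, the corresponding numbers $\rho_{ij}$ satisfy
$$\rho_{12}+\rho_{13}+\rho_{23}\leq 2^{-1/2}+2^{-(k-1)/2}+2^{-k/2}.$$
The right side is less than $1$ if $k\geq 7$. Otherwise $k=6$, $p=8$ and $\gamma=32$, and it is less than $1.01$. So the sum is always less than $1+1/\gamma$. Inclusion--exclusion now gives
\begin{align*}
c(\mathscr{V})&\geq\sum_{i=1}^3F(P_i)\Bigl(1-\frac12\sum_{j\neq i}\rho_{ij}\Bigr)-3\\
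&\geq\gamma(3-\rho_{12}-\rho_{13}-\rho_{23})-3>2\gamma-4.\qedhere
\end{align*}
\end{proof}

Suppose now that Theorem \ref{anti} is false. Then there is a sequence of triples $(p,q,T)$ with $8\leq p\leq q$ and $q\to\infty$ such that $T$ is not a blow-up and $w(T)\geq R(p,q)$. We pass to subsequences freely, and distinguish two cases.

\medskip
\noindent{\bf (a).} $p$ is constant.

We identify the sets $X$ along the sequence. We may assume that each subset of $X$ is the type of either a constant number of vertices or a number tending to infinity. In the second case the type and its vertices are called {\it heavy}. Let $\mathscr{V}$ be the family of all types, $\mathscr{H}\neq\emptyset$ the family of heavy types, and $Y_0$ the fixed finite set of non-heavy vertices of $Y$.

For $B\subseteq Y_0$, let $\mathscr{V}_B$ consist of $\mathscr{H}$ and the types of the vertices in $B$. Let $\mathscr{L}_0(B)$ be the family of all $s\subseteq X$ for which one of the following holds:
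\begin{itemize}
\item $s$ is comparable with a heavy type;
\item $s\supseteq N^+(y)$ for some $y\in B$, or $s\subseteq N^+(y)$ for some $y\in Y_0\setminus B$.
\end{itemize}
Let $\mathscr{L}(B)$ consist of $\mathscr{L}_0(B)$ and all $s$ for which one of the following holds:
\begin{itemize}
\item some $x\in X\setminus s$ lies in no member of $\mathscr{V}_B$;
\item some $x\in s$ lies in every member of $\mathscr{V}_{Y_0\setminus B}$.
\end{itemize}
From now on $B$ is a uniformly random subset of $Y_0$.

Fix $t$. Take the cones of all vertices in $Y_0$, the cones of $t$ vertices of each heavy type, and those cones of vertices in $X$ whose bases contain no heavy vertex. If $S\cap X\in\mathscr{L}(S\cap Y_0)$, then $S$ lies in one of these cones, with one exception. The exception is that $S\cap X$ is comparable with a heavy type and all $t$ chosen vertices of that type are on the wrong side of $S$. Under $\pi$ and under $\pi'$, a bounded number of points belong to $S$ asymptotically independently with probability $1/2$. Applying Lemma \ref{cone} and letting $t\to\infty$, we obtain
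\begin{equation}\label{upperA}
\limsup\frac{w(T)}{M}\leq 1-2^{-p}\,\mathbb{E}|\mathscr{L}(B)|.
\end{equation}
By Lemma \ref{blow} with balanced parts, on the other hand,
\begin{equation}\label{lowerA}
\liminf\frac{R(p,q)}{M}\geq 2^{-p}(2^a-2)(2^b-2)=1-2^{-p}C.
\end{equation}
It is therefore enough to show that $\mathbb{E}|\mathscr{L}(B)|>C$.

Suppose that $s$ is comparable with no heavy type and with the types of exactly $k$ vertices of $Y_0$. Then $s\in\mathscr{L}_0(B)$ with probability at least $1-2^{-k}$, and $s$ is counted by $c(\mathscr{V}_B)$ with probability exactly $1-2^{-k}$. Hence
\begin{equation}\label{EL}
\mathbb{E}|\mathscr{L}_0(B)|\geq\mathbb{E}\,c(\mathscr{V}_B)\geq\frac{c(\mathscr{H})+c(\mathscr{V})}{2}.
\end{equation}
Fix $P\in\mathscr{H}$, write $F=F(P)$, and put $\Lambda=C-(F-1)=2\gamma-3-F$. If $c(\mathscr{V})>F-1+2\Lambda$, we are done by (\ref{EL}). So assume that $c(\mathscr{V})\leq F-1+2\Lambda$. Then $\Lambda\geq 0$, which implies $P\neq\emptyset,X$. Moreover, $\mathscr{L}_0(B)$ always contains at most $2\Lambda$ sets incomparable with $P$.

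Let $E_1$ be the event that $\mathscr{V}_B$ does not have union $X$, and $E_2$ the event that $\mathscr{V}_{Y_0\setminus B}$ has non-empty intersection. Let $\eta$ be the sum of their probabilities. Since $B$ and $Y_0\setminus B$ have the same distribution, $\mathscr{V}_B$ fails to be spanning with probability at most $\eta$. We always have $c(\mathscr{V}_B)\geq F-1=C-\Lambda$. So Lemma \ref{span} and (\ref{EL}) give
\begin{equation}\label{eta}
\mathbb{E}|\mathscr{L}_0(B)|\geq C-\eta\Lambda.
\end{equation}

Put $J=2^{|P|}$ and $J'=2^{p-|P|}$, and note that $2^p\geq 8\gamma$ because $p\geq 8$. On $E_1$, the family $\mathscr{L}(B)$ contains every set missing a certain point of $X\setminus P$. Of these, $(J-1)(J'/2-1)$ are incomparable with $P$. On $E_2$, it contains every set containing a certain point of $P$, and $(J/2-1)(J'-1)$ of these are incomparable with $P$. Both numbers exceed
$$2^{p-1}-F+1\geq 4\gamma-F+1>3\Lambda.$$
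When both events occur, the two families together contain
$$(J-1)(J'-1)-JJ'/4=3\cdot 2^{p-2}-F+1\geq 6\gamma-F+1>4\Lambda$$
sets incomparable with $P$. Thus $|\mathscr{L}(B)|-|\mathscr{L}_0(B)|$ exceeds $\Lambda$ when one of the events occurs, and exceeds $2\Lambda$ when both do. Together with (\ref{eta}), this gives $\mathbb{E}|\mathscr{L}(B)|>C$ if $\eta>0$.

If $\eta=0$, then taking $B=\emptyset$ and $B=Y_0$ shows that $\mathscr{H}$ is spanning, so $c(\mathscr{H})\geq C$. Since $T$ is not a blow-up and $P\neq\emptyset,X$, we have $|\mathscr{V}|\geq 3$. Hence $c(\mathscr{V})>C$ by Lemma \ref{span}, and (\ref{EL}) finishes Case (a).

\medskip
\noindent{\bf (b).} $p\to\infty$.

We may assume that the parities of $p$ and $N$ are constant, that $q-p$ is constant or tends to infinity, and that
$$\frac{q}{p+2q}\to\theta\in\Bigl[\frac13,\frac12\Bigr].$$
Let $\kappa=1$ if $N$ is even and $\kappa=1/\theta-1$ if $N$ is odd. By (\ref{ratio}), for $j=a+O(1)$,
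\begin{equation}\label{lim}
u_{j+1}/u_j\to\theta,\qquad d_{j+1}/d_j\to\theta,\qquad d_j/u_j\to\kappa.
\end{equation}
Condition $\pi$ or $\pi'$ on an upper cone with a base of size $a+O(1)$. Then any bounded number of points outside the base belong to $S$ asymptotically independently with probability $\theta$. For a lower cone the same is true with $1-\theta$ in place of $\theta$. In particular, prescribing the membership of unboundedly many further points leaves an event of measure $o(\eps)$.

Since $\kappa\leq 2$, we have $\sigma_Y\leq\sigma_X\leq(6+o(1))\eps$. Let $\mathscr{B}$ be a union of cones as in Lemma \ref{cone} that contains no good set. Then (\ref{low}) and $w(T)\geq R(p,q)$ imply that
\begin{equation}\label{star}
\min\{\pi(\mathscr{B}),\pi'(\mathscr{B})\}\leq\sigma_X+\sigma_Y+o(\eps)<13\eps.
\end{equation}
We contradict this in four steps.

\smallskip
{\it Step 1. Every in-degree and out-degree in $T$ is at least $a-4$.}

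Otherwise a cone of some vertex contains a cone with a base of size $a-4$. By (\ref{ratio}), the latter has measure at least $u_{a-4}\geq 16\eps$ under both $\pi$ and $\pi'$, contrary to (\ref{star}). In particular, every type has size $a+O(1)$.

\smallskip
{\it Step 2. The number of types is bounded.}

Suppose that there are at least $4^k$ types. Choose a point of $X$ that lies in some but not all of them. It divides the types into two classes. Keep the larger class and record one member of the other. This can be repeated $2k$ times. Selecting $k$ rounds of the same kind, we get vertices $y_1,\ldots,y_k$ of types $P_1,\ldots,P_k$ and points $x_1,\ldots,x_k\in X$ such that one of the following holds:
\begin{itemize}
\item $x_i\in P_i$ for all $i$, and $x_i\notin P_j$ whenever $j>i$;
\item $x_i\notin P_i$ for all $i$, and $x_i\in P_j$ whenever $j>i$.
\end{itemize}
In the first case the families $\{S\in\mathscr{D}_{y_i}:x_i\in S\}$ are pairwise disjoint. In the second case the families $\{S\in\mathscr{U}_{y_i}:x_i\notin S\}$ are pairwise disjoint. The bases have size at most $a+6$. So each of these families has measure at least $(1-\theta-o(1))u_{a+6}\geq 3^{-7}\eps$ under both $\pi$ and $\pi'$. For a large fixed $k$ this contradicts (\ref{star}).

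\smallskip
We may now assume that the number of types is constant and label them along the sequence so that the following hold. The size of each type differs from $a$ by a constant. The number of vertices of each type is constant or tends to infinity, and in the latter case the type is again called {\it heavy}. For any two types, $|P\triangle Q|$ is constant or tends to infinity, and we call $P,Q$ {\it near} or {\it far} accordingly.

By Step 1, all in-degrees and out-degrees in $X$ tend to infinity. Hence the heavy types form a spanning family. Some two of them are far, since otherwise their union would have only $a+O(1)$ points. Let $\mathscr{B}_t$ be the union of the cones of $t$ vertices of each heavy type and of one vertex of each other type.

\smallskip
{\it Step 3. There are constants $t$ and $\xi>0$ such that, for large $q$,
$$\min\{\pi(\mathscr{B}_t),\pi'(\mathscr{B}_t)\}\geq\sigma_X+\xi\eps.$$}

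Reversing all arcs and complementing all sets interchanges $\pi$ and $\pi'$, and preserves the properties just established. So it suffices to treat $\pi$. For a type $P$, put
$$\mathscr{C}^+(P)=\{S:P\subseteq S\},\quad \mathscr{C}^-(P)=\{S:S\cap X\subseteq P\},$$
and let $\mathscr{C}(P)$ be their union. The remarks after (\ref{lim}) give the following facts.
\begin{itemize}
\item[(i)] For any types $P,Q$, we have $\pi(\mathscr{C}^+(P)\cap\mathscr{C}^-(Q))=o(\eps)$. If $P,Q$ are far, then $\pi(\mathscr{C}(P)\cap\mathscr{C}(Q))=o(\eps)$.
\item[(ii)] If $P$ is heavy, then $\mathscr{B}_t$ contains all but a $((1-\theta)^t+o(1))$-proportion of $\mathscr{C}(P)$.
\end{itemize}
Let $e=b-a\in\{0,1\}$. If $|P|=a+i$, then by (i) and (\ref{lim}),
$$\pi(\mathscr{C}(P))/\eps\to\varphi(i):=\theta^i+\kappa\theta^{e-i}.$$
Also $\sigma_X/\eps\to\varphi(0)+\varphi(e)$. We claim that
\begin{equation}\label{phi}
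\varphi(0)\leq\varphi(e)\leq\varphi(i)\quad\mbox{for all integers } i\neq 0,\qquad (2-\theta)\varphi(0)>\varphi(e).
\end{equation}
The function $\varphi$ is convex. If $\kappa=1$, it is symmetric about $e/2$, and (\ref{phi}) is clear. Let $\kappa=1/\theta-1$. If $e=0$, then
$$\varphi(-1)-\varphi(0)=1-\theta>0,\qquad \varphi(1)-\varphi(0)=\kappa^2-(1-\theta)>0.$$
If $e=1$, then
$$\varphi(1)-\varphi(0)=\frac{(1-\theta)(1-2\theta)}{\theta}\geq 0,\qquad \varphi(-1)-\varphi(1)=1-\theta^2>0,$$
$$(2-\theta)\varphi(0)-\varphi(1)=\frac{(1-\theta)(4\theta-\theta^2-1)}{\theta}>0.$$
This proves (\ref{phi}).

Suppose first that there are far heavy types $P,P'$ such that $e=0$ or one of them has size different from $a$. By (i) and (\ref{phi}),
$$\pi(\mathscr{C}(P)\cup\mathscr{C}(P'))\geq\sigma_X-o(\eps).$$
The types form a spanning family and $T$ is not a blow-up, so there is a third type $Q$. Let $y$ be a vertex of type $Q$ used in $\mathscr{B}_t$. We may assume that $Q$ is far from $P'$. If there is a point $x\in Q\setminus P$, consider $\{S\in\mathscr{D}_y:x\in S\}$, which is disjoint from $\mathscr{C}^-(P)$. Otherwise take $x\in P\setminus Q$ and consider $\{S\in\mathscr{U}_y:x\notin S\}$, which is disjoint from $\mathscr{C}^+(P)$. In either case the family has measure at least $\xi'\eps$, where $\xi'>0$ does not depend on $t$. By (i), it meets $\mathscr{C}(P)\cup\mathscr{C}(P')$ in measure $o(\eps)$. Taking $t$ large in (ii) proves Step 3 in this situation.

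Otherwise $p=2a+1$, and the members of every far pair of heavy types both have size $a$. Let $P,P'$ be such a pair. They do not cover $X$, so there is a third heavy type $Q$. We may assume that $Q$ is far from $P'$, and then $|Q|=a$. Choose $x\in Q\setminus P$ and $x'\in P\setminus Q$. By (i), the families
$$\mathscr{C}(P),\quad \mathscr{C}(P'),\quad \{S\in\mathscr{C}^-(Q):x\in S\},\quad \{S\in\mathscr{C}^+(Q):x'\notin S\}$$
have pairwise intersections of measure $o(\eps)$. Their union therefore has measure $((3-\theta)\varphi(0)+o(1))\eps$. By (\ref{phi}), $(3-\theta)\varphi(0)>\varphi(0)+\varphi(e)$. Again Step 3 follows from (ii).

\smallskip
{\it Step 4. The contradiction.}

If $q-p\to\infty$, then $\sigma_Y=o(\eps)$ by (\ref{ratio}), and Step 3 contradicts (\ref{star}).

If $q-p$ is constant, then by Step 1 the cones of the vertices in $X$ also have bases of size $a+O(1)$. Steps 2 and 3 now apply with $X$ and $Y$ interchanged, and with the same value $\theta=1/3$. They give a union $\mathscr{B}'$ of boundedly many cones of vertices in $X$ that has measure at least $\sigma_Y$ under both $\pi$ and $\pi'$. The base of a cone in $\mathscr{B}_t$ and the base of a cone in $\mathscr{B}'$ share at most two points. Hence $\mathscr{B}_t\cap\mathscr{B}'$ has measure $o(\eps)$, and $\mathscr{B}_t\cup\mathscr{B}'$ violates (\ref{star}). This completes the proof of Theorem \ref{anti}.\qed

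\medskip
\noindent{\bf Proof of Corollary \ref{asym}}

It is enough to consider sequences in which $p$ is constant or tends to infinity. If $p\to\infty$, then $R(p,q)=(1-o(1))M$ by (\ref{low}) and Sperner's theorem. If $p$ is constant, the lower bound is (\ref{lowerA}). For the upper bound, apply the argument of Case (a) to blow-ups attaining $R(p,q)$. The assumption that $T$ is not a blow-up was used only in the last paragraph of that case, and without it we still get $\mathbb{E}|\mathscr{L}(B)|\geq C$. Now (\ref{upperA}) gives the result.\qed

\section{An application of Theorem \ref{anti}}

We now prove Theorem \ref{main}. Let $X,Y,Z$ be the parts of $K(p,q,r)$, of sizes $p,q,r$, and keep the notation $V,N,m,M$. The orientation $X\to Y\to Z\to X$ has diameter at most $3$, and no orientation has diameter $1$. So we only have to decide when diameter $2$ is possible.

An orientation is specified by a bipartite tournament $T$ on $V$ and the sets $S_z=N^+(z)\subseteq V$ for $z\in Z$. Directly from the definitions, we have the following.
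\begin{itemize}
\item All distances between $z\in Z$ and the vertices of $V$, in both directions, are at most $2$ if and only if $S_z$ is good in $T$.
\item For distinct $z,z'\in Z$, the distance from $z$ to $z'$ is $2$ if and only if $S_z\not\subseteq S_{z'}$.
\item For $u,v\in V$, the distance from $u$ to $v$ is at most $2$ if some $S_z$ contains $v$ but not $u$.
\end{itemize}

\noindent{\bf (a).} $r>R(p,q)$.

In an orientation of diameter $2$, the sets $S_z$ form an antichain of $r$ good sets, so $r\leq w(T)$. For $q\geq q_1$ this contradicts Theorem \ref{anti}.

\medskip
\noindent{\bf (b).} $q\leq r\leq R(p,q)$.

Let $T$ be a blow-up with $w(T)=R(p,q)$, and put $n_i=|V_i|$. If some $n_i$ equals $1$, then the first term in (\ref{R}) and two terms of the sum vanish. This leaves
$$R(p,q)\leq 2\binom{N-2}{m-1}+2=\Bigl(\frac12+o(1)\Bigr)M.$$
But (\ref{low}) gives $R(p,q)\geq(3/4-o(1))M$ for $p\geq 8$. Hence all $n_i\geq 2$ when $q$ is large.

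Let $\mathscr{S}$ be the antichain of $R(p,q)$ good sets from Lemma \ref{blow}. Fix $k_i\in\{\fl{n_i/2},\ce{n_i/2}\}$ with $k_1+k_2+k_3+k_4=m$. Form a random set $S$ by choosing a uniformly random $k_i$-subset of each $V_i$, independently. Then $S\in\mathscr{S}$. For distinct $u,v\in V$, the probability that $v\in S$ and $u\notin S$ is at least $1/9$. Take $k=\ce{17\ln N}$ independent copies of $S$. Since $N^2(8/9)^k<1$, with positive probability every ordered pair $(u,v)$ is separated in this way by one of them.

For large $q$ we have $k\leq q\leq r$. So the chosen sets extend to a subfamily of $\mathscr{S}$ with exactly $r$ members. Using these members as the sets $S_z$ gives an orientation of diameter $2$.

\medskip
Finally, if $r>2^{p+q}$, then $r>R(p,q)$ and no antichain of $r$ subsets of $V$ exists, so the formula holds whatever the value of $q$. Only finitely many triples have $q<q_0$ and $r\leq 2^{p+q}$. This completes the proof of Theorem \ref{main}.\qed

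\section{Remark and open problems}

Theorem \ref{anti} also describes the extremal orientations. If $q\geq q_1$, $8\leq p\leq q$ and $r=R(p,q)$, then every orientation of $K(p,q,r)$ with diameter $2$ induces a blow-up on $X\cup Y$.

Our proof does not give a value for $q_0$, and it does not cover $4\leq p\leq 7$. For $p=4$ there is a different construction that is as good as the blow-up to first order. Orient all edges at $x_1\in X$ away from $x_1$ and all edges at $x_2\in X$ towards $x_2$, and give the other vertices of $X$ nearly equal in-degree and out-degree. Then almost every $m$-set that contains $x_1$ and misses $x_2$ is good. These sets make up a proportion $1/4+o(1)$ of the level, the same as for the balanced blow-up with $p=4$.

\begin{problem}
Does the formula of Theorem \ref{main} hold for all $5\leq p\leq q\leq r$? What is the threshold for $p=4$?
\end{problem}

With four or more parts, the out-neighbourhoods of the vertices in the largest part still form an antichain of good sets, now in a multipartite tournament.

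\begin{problem}
Let $n\geq 4$ be fixed and let $p_1\leq\cdots\leq p_{n-1}$ be large. Which orientations of $K(p_1,\ldots,p_{n-1})$ have the largest antichain of good sets? What is the largest $p_n$ with $\od(K(p_1,\ldots,p_n))=2$?
\end{problem}

\end{document}
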